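\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A Trace Identity for Unicyclic Graphs with the Same Chromatic Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $c\geq 4$, Bingham constructed two non-isomorphic connected unicyclic graphs of girth $c$ whose chromatic symmetric functions (CSFs) coincide. The original proof is a long computation with the modular relation. We give a short proof directly from the definition: the difference of the two CSFs is the trace of a symmetric matrix times a skew-symmetric matrix. We also recover Bingham's explicit expansion of the common CSF, and observe that the two graphs have the same Tutte symmetric function.
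\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{Sta95} associated to each finite simple graph $G$ its chromatic symmetric function (CSF)
\[
\X_G=\sum_{\kappa}\prod_{v}x_{\kappa(v)},
\]
where $v$ runs over the vertices of $G$ and $\kappa$ over its proper colorings by positive integers. He asked whether two non-isomorphic trees can have the same CSF. No such pair exists on 29 or fewer vertices \cite{HJ}.

For graphs with one cycle, the same question was raised by Martin, Morin and Wagner \cite{MMW}. Orellana and Scott \cite{OS} answered it with infinitely many pairs of girth 3, and pairs of girth 4 and 5 were found by Bingham, Johnston, Lawson, Orellana, Pan and Sato \cite{BJLOPS}. Bingham \cite{Bin} then extended two of the latter pairs to a sequence $(G_c,H_c)$, with one pair for each girth $c\geq4$. The main theorem of \cite{Bin} expresses $\X_{G_c}$ and $\X_{H_c}$ as one and the same signed sum of CSFs. Its proof passes through nine lemmas and applies the modular relation of Guay-Paquet \cite{GP} and Orellana--Scott \cite{OS} a number of times that grows with $c$.

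Here we reprove that theorem, including the explicit sum. Reading each graph around its cycle writes its CSF as the trace of a product of five matrices, and a single matrix identity shows that the two traces agree. The equality $\X_{G_c}=\X_{H_c}$ needs no induction, no case distinction and no expansion into forests. The argument also indicates why the construction works: the only property of a tooth of a comb that it uses is that its two ends can be exchanged.

Our tool is the classical transfer-matrix method \cite[Section 4.7]{EC1}; compare the treatment of paths and cycles in \cite[Section 5]{Sta95}. The diagonal entries of our vertex matrices are rooted CSFs, as studied by Loehr and Warrington \cite{LW}, and writing the matrix of an edge as $J-I$ amounts to the weighted deletion--contraction relation of Crew and Spirkl \cite{CS}. Tom and Vailaya \cite{TV1,TV2} have developed a calculus, with different matrices, in which gluing, closing up and reversing graphs correspond to products, traces and transposes. Traces are also used for multicolorings of cycles in \cite{BV}. The graphs, the argument that they are not isomorphic, and the explicit sum are due to Bingham. Our contribution is the proof that the two CSFs are equal, which uses no result from these papers.

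Section~\ref{sec.def} sets up the matrices. Section~\ref{sec.const} recalls the graphs and writes their CSFs as traces, and Section~\ref{sec.proof} compares the traces.

\section{Definitions and preliminaries}\label{sec.def}

We fix $N\geq1$ and use only the colors $1,\dots,N$. This loses nothing, because an identity of symmetric functions holds if it holds in $N$ variables for every $N$. All matrices have entries in $\mathbb Z[x_1,\dots,x_N]$. Let $\one$ be the column vector of $N$ ones, let $J=\one\one^\tp$ and $p_1=x_1+\dots+x_N$, and put
\[
K=J-I,\qquad D=\diag(x_1,\dots,x_N),\qquad Y=p_1I-D,\qquad W=DY.
\]
These matrices are symmetric, and $D,Y,W$ are diagonal. The entry $K_{ij}$ is $1$ if the colors $i,j$ may appear at the two ends of an edge, and $0$ otherwise.

Let $z_1,\dots,z_\ell$ be either a path in a tree $G$, or the cycle of a connected unicyclic graph $G$. Removing the edges of this path or cycle leaves one tree rooted at each $z_r$. The \emph{vertex matrix} $Z_r$ is the diagonal matrix whose $i$th entry is the sum of the monomials of those proper colorings of this tree in which $z_r$ has color $i$. Summing over the colors of $z_1,\dots,z_\ell$ gives, in the two cases respectively,
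\begin{equation}\label{eq:transfer}
\X_G=\one^\tp Z_1KZ_2\cdots KZ_\ell\one
\qquad\text{and}\qquad
\X_G=\tr(Z_1KZ_2\cdots KZ_\ell K).
\end{equation}
The matrix $Z_r$ is $D$ times one diagonal factor for each branch of the tree at $z_r$. A leaf contributes the factor $Y$, so a vertex carrying just one leaf has vertex matrix $W$.

The \emph{caterpillar} $[a_1,\dots,a_\ell]$ is obtained from a path on $\ell$ vertices, its \emph{spine}, by attaching $a_r-1$ leaves to the $r$th vertex. By \eqref{eq:transfer},
\begin{equation}\label{eq:cat}
\X_{[a_1,\dots,a_\ell]}=\one^\tp (DY^{a_1-1})K(DY^{a_2-1})\cdots K(DY^{a_\ell-1})\one .
\end{equation}
Replacing one $K$ by $J=\one\one^\tp$ in this product deletes the corresponding spine edge. We allow an end part to equal $1$, so that $[1,a,\dots]=[a+1,\dots]$ and $[\dots,a,1]=[\dots,a+1]$. As in \cite{Bin}, $2^k$ abbreviates $k$ consecutive parts equal to $2$, and $\doteq$ between signed sums of graphs means that the corresponding sums of CSFs are equal.

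The caterpillar $[2^k]$ is a \emph{comb}, and the $k$ edges off its spine are its \emph{teeth}. Suppose that an end of its spine is joined by an edge to $z_r$. Summing over the colors of the spine shows that this branch contributes to $Z_r$ the diagonal matrix $C_k$ defined by
\begin{equation}\label{eq:comb}
C_k\one=(KW)^k\one.
\end{equation}

\section{Construction}\label{sec.const}

Fix $c\geq4$. Take two disjoint copies of the comb $[2^{c-1}]$, with spines $v_1^L,\dots,v_{c-1}^L$ and $v_1^R,\dots,v_{c-1}^R$. Let $f_i^L$ and $f_i^R$ be the leaves attached to $v_i^L$ and $v_i^R$.

\begin{definition}[\cite{Bin}]
The graph $G_c$ consists of these two combs and the edges $v_{c-1}^Lv_1^R$ and $f_2^Lv_1^R$. The graph $H_c$ consists of the two combs and the edges $v_{c-1}^Lf_1^R$ and $v_2^Lv_1^R$.
\end{definition}

Both graphs are connected and unicyclic, with girth $c$ and $4c-4$ vertices. Here is the case $c=5$.
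\begin{center}
\begin{tikzpicture}[thick,scale=0.75,vx/.style={circle,fill=black,inner sep=0pt,minimum size=4pt}]
\foreach \i in {1,...,8}{
  \node[vx] (s\i) at (\i,0) {};
  \node[vx] (l\i) at (\i,0.7) {};
  \draw (s\i)--(l\i);}
\draw (s1)--(s8);
\draw (l2) .. controls (3,1.6) and (4.3,1.6) .. (s5);
\node at (1.8,1.15) {$f_2^L$};
\node at (2,-0.45) {$v_2^L$};
\node at (5,-0.45) {$v_1^R$};
\node at (4.5,-1.3) {$G_5$};
\begin{scope}[xshift=9.5cm]
\foreach \i in {1,...,8}{
  \node[vx] (a\i) at (\i,0) {};
  \node[vx] (b\i) at (\i,0.7) {};
  \draw (a\i)--(b\i);}
\draw (a1)--(a4);
\draw (a5)--(a8);
\draw (a4)--(b5);
\draw (a2) to[bend right=35] (a5);
\node at (5,1.15) {$f_1^R$};
\node at (1.8,-0.45) {$v_2^L$};
\node at (5.3,-0.45) {$v_1^R$};
\node at (4.5,-1.3) {$H_5$};
\end{scope}
\end{tikzpicture}
\end{center}

\begin{lemma}\label{lem:noniso}
The graphs $G_c$ and $H_c$ are not isomorphic.
\end{lemma}
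\begin{proof}
Each graph has exactly one vertex of degree $4$. In $G_c$ it is $v_1^R$, whose neighbor $f_2^L$ on the cycle has degree $2$. In $H_c$ it is $v_2^L$, whose neighbors $v_1^R$ and $v_3^L$ on the cycle both have degree $3$.
\end{proof}

The following graphs occur in Bingham's expansion of the common CSF.

\begin{definition}[\cite{Bin}]
The graph $A_c$ consists of the two combs and the edges $v_{c-1}^Lv_1^R$ and $v_2^Lv_1^R$.\footnote{In \cite{Bin} the vertex $v_{c-1}^L$ is misprinted as $v_c^L$ in this definition; we follow the figure given there.} Removing the edge $v_2^Lf_2^L$ from $A_c$ gives $B_c$. Finally,
\[
T_c=[2^{c-2},1,3,2^{c-2}],\qquad
S_c=[2^{c-2}]\sqcup[4,2^{c-2}],\qquad
F_c=[3]\sqcup[2^{c-3},3,2^{c-2}].
\]
\end{definition}

From now on we write
\[
m=c-2,\qquad P=(KW)^m,\qquad U=C_1,\qquad V=C_m,\qquad E=DKD.
\]
Thus $U$ accounts for the branch $\{v_1^L,f_1^L\}$ at $v_2^L$, and $V$ accounts for the rest of the right comb, hanging from $v_1^R$. The cycles and their vertex matrices are as follows.
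\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 &\text{cycle}&\text{vertex matrices}\\ \hline
G_c& v_1^R,\ f_2^L,\ v_2^L,\ v_3^L,\dots,v_{c-1}^L & WV,\ D,\ DU,\ W,\dots,W\\
H_c& v_1^R,\ f_1^R,\ v_{c-1}^L,\dots,v_3^L,\ v_2^L & VD,\ D,\ W,\dots,W,\ WU\\
A_c& v_1^R,\ v_2^L,\ v_3^L,\dots,v_{c-1}^L & WV,\ WU,\ W,\dots,W
\end{array}
\]
In each row, the run $W,\dots,W$ has $m-1$ terms. By \eqref{eq:transfer} and the cyclic invariance of the trace,
\begin{align}
\X_{G_c}&=\tr(VKEUP), & \X_{H_c}&=\tr(VEPUK),\label{eq:GH}\\
\X_{A_c}&=\tr(VKWUP), & \X_{A_c}&=\tr(VWPUK).\label{eq:A}
\end{align}
The two formulas in \eqref{eq:A} come from reading the cycle of $A_c$ in its two directions. In the same way $\X_{B_c}=p_1\tr(VKDUP)$, where the factor $p_1$ comes from the isolated vertex.

\section{Proof}\label{sec.proof}

We begin with the expansion of $\X_{G_c}$. Its two steps are matrix versions of the corresponding steps in \cite{Bin}. It plays no part in the proof that $\X_{G_c}=\X_{H_c}$, and a reader interested only in that equality can go straight to Lemma~\ref{lem:key}.

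\begin{lemma}\label{lem:expansion}
For every $c\geq4$,
\begin{equation}\label{eq:expansion}
G_c\doteq A_c-B_c+T_c-S_c+F_c+\sum_{i=1}^{c-4}\Bigl([2^i,3]\sqcup[2^{c-3-i},3,2^{c-2}]-[2^{i+1}]\sqcup[3,2^{c-4-i},3,2^{c-2}]\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $\tau_k=[2^k,1,2^{m-k},3,2^m]$ for $1\leq k\leq m$, so that $\tau_m=T_c$. The $(i,j)$ entry of $KDK$ is $\sum_{h\notin\{i,j\}}x_h=p_1-x_i-K_{ij}x_j$. Hence $KDK=YJ-KD$, and since $D^2=p_1D-W$,
\[
KE=KW-p_1KD+YJD.
\]
Substituting this in \eqref{eq:GH} gives $G_c\doteq A_c-B_c+\tau_1$, because \eqref{eq:comb} and \eqref{eq:cat} yield
\[
\tr(VYJDUP)=\one^\tp UDPYV\one=\one^\tp WKD(KW)^mY(KW)^m\one=\X_{\tau_1}.
\]
Next, $DW=WD$ implies $DKW-WKD=DJW-WJD$. Using this in \eqref{eq:cat} gives
\[
\tau_k-\tau_{k+1}\doteq[2^{k-1},3]\sqcup[2^{m-k},3,2^m]-[2^{k+1}]\sqcup[1,2^{m-k-1},3,2^m]\qquad(1\leq k\leq m-1).
\]
Sum over $k$. The left side becomes $\tau_1-T_c$. On the right, the first forest is $F_c$ for $k=1$, and the second is $S_c$ for $k=m-1$. The remaining forests make up the sum in \eqref{eq:expansion}, with $i=k-1$ for the first and $i=k$ for the second.
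\end{proof}

The comparison of $G_c$ with $H_c$ rests on one identity.

\begin{lemma}\label{lem:key}
We have $UP+PUK=(VJ-JV)W+KWVJ$.
\end{lemma}
\begin{proof}
By \eqref{eq:comb} we have $PJ=VJ$ and $UJ=KWJ$, and also $U=(\tr W)I-W$. Since $P^\tp=(WK)^m$, we have $WP=P^\tp W$ and $PK=KP^\tp$. With $K=J-I$, the last equation reads $P-P^\tp=PJ-JP^\tp=VJ-JV$. Therefore
\begin{gather*}
UP-PU=PW-WP=(P-P^\tp)W=(VJ-JV)W,\\
PUJ=PKWJ=KWPJ=KWVJ.
\end{gather*}
Add these two equations.
\end{proof}

\begin{theorem}[Bingham \cite{Bin}]\label{thm:main}
For every $c\geq4$ we have $\X_{G_c}=\X_{H_c}$, and both are given by the right side of \eqref{eq:expansion}.
\end{theorem}
\begin{proof}
The matrix $E=DKD$ is symmetric, and its row sums $x_i(p_1-x_i)$ are the diagonal entries of $W$. So $\Delta=W-E$ is symmetric with zero row and column sums, which gives $\Delta J=J\Delta=0$ and $\Delta K=K\Delta=-\Delta$. Subtracting \eqref{eq:A} from \eqref{eq:GH}, we get
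\[
\X_{G_c}-\X_{A_c}=\tr(V\Delta UP),\qquad \X_{H_c}-\X_{A_c}=-\tr(V\Delta PUK).
\]
Now Lemma~\ref{lem:key}, together with $\Delta J=0$, $\Delta K=-\Delta$ and $WV=VW$, gives
\[
\X_{G_c}-\X_{H_c}=\tr\bigl(V\Delta(UP+PUK)\bigr)=\tr\bigl(V\Delta V\,(JW-WJ)\bigr).
\]
This trace is zero, because $V\Delta V$ is symmetric and $JW-WJ$ is skew-symmetric. The expansion is Lemma~\ref{lem:expansion}.
\end{proof}

\begin{corollary}
For every $c\geq3$, some two non-isomorphic connected unicyclic graphs of girth $c$ have the same CSF.
\end{corollary}
\begin{proof}
For $c\geq4$, combine Theorem~\ref{thm:main} with Lemma~\ref{lem:noniso}. As in \cite{Bin}, the case $c=3$ is supplied by the examples of Orellana and Scott \cite[Section 4]{OS}.
\end{proof}

\begin{corollary}
Infinitely many pairs of non-isomorphic connected bipartite unicyclic graphs have the same CSF.
\end{corollary}
\begin{proof}
The graphs $G_c$ and $H_c$ are bipartite when $c$ is even.
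\end{proof}

These bipartite pairs have orders $12,20,28,\dots$, and adding isolated vertices gives bipartite pairs of every order at least $12$. We end with two extensions that the same calculation provides.

\begin{remark}
Let $\Gamma$ be a graph with two distinct vertices $a,b$ that are exchanged by an automorphism. Replace every tooth $vf$ of the two combs by a copy of $\Gamma$, with $a=v$ and $b=f$. Let $E_{ij}$ be the sum of the monomials of the proper colorings of $\Gamma$ in which $a,b$ have colors $i,j$, and let $W$ be the diagonal matrix of row sums of $E$. Then $E$ is symmetric, and \eqref{eq:GH} and \eqref{eq:A} hold for the new graphs. The proof of $\X_{G_c}=\X_{H_c}$ used nothing else about $E$ and $W$, so the equality persists. For instance, a path on $d\geq2$ vertices with ends $a,b$ gives a unicyclic pair of girth $c+d-2$ and order $2d(c-1)$. The proof of Lemma~\ref{lem:noniso} shows that these two graphs are not isomorphic.
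\end{remark}

\begin{remark}
The graphs $G_c$ and $H_c$ also have the same Tutte symmetric function \cite{Sta98}. This function sums over all colorings, with a factor $1+t$ for each monochromatic edge. To compute it, take $K=J+tI$ and $Y=p_1I+tD$; then \eqref{eq:GH} and \eqref{eq:A} remain valid. Now $U=(\tr W)I+tW$ and $\Delta K=K\Delta=t\Delta$, and $PK=KP^\tp$ reads $t(P-P^\tp)=JV-VJ$. The proof of Lemma~\ref{lem:key} therefore gives
\[
PUK-tUP=t(JV-VJ)W+KWVJ.
\]
The difference of the two Tutte symmetric functions is $\tr\bigl(V\Delta(PUK-tUP)\bigr)=t\tr\bigl(V\Delta V(WJ-JW)\bigr)=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bin} A.~Bingham, \emph{Unicyclic graphs of arbitrary girth with the same chromatic symmetric function}, arXiv preprint, July 2026.

\bibitem{BJLOPS} A.~Bingham, L.~Johnston, C.~Lawson, R.~Orellana, J.~Pan and C.~Sato, \emph{The chromatic symmetric function for unicyclic graphs}, Electron. J. Combin. \textbf{33}(3) (2026), P3.12.

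\bibitem{BV} D.~Biswas and R.~Venkatesh, \emph{Generalized chromatic polynomials of cycles and uni-cyclic graphs}, arXiv:2611.07568.

\bibitem{CS} L.~Crew and S.~Spirkl, \emph{A deletion--contraction relation for the chromatic symmetric function}, European J. Combin. \textbf{89} (2020), 103143.

\bibitem{GP} M.~Guay-Paquet, \emph{A modular relation for the chromatic symmetric functions of $(3+1)$-free posets}, arXiv:1306.2400.

\bibitem{HJ} S.~Heil and C.~Ji, \emph{On an algorithm for comparing the chromatic symmetric functions of trees}, arXiv:1801.07363.

\bibitem{LW} N.~A.~Loehr and G.~S.~Warrington, \emph{A rooted variant of Stanley's chromatic symmetric function}, arXiv:2206.05392.

\bibitem{MMW} J.~L.~Martin, M.~Morin and J.~D.~Wagner, \emph{On distinguishing trees by their chromatic symmetric functions}, J. Combin. Theory Ser. A \textbf{115} (2008), 237--253.

\bibitem{OS} R.~Orellana and G.~Scott, \emph{Graphs with equal chromatic symmetric functions}, Discrete Math. \textbf{320} (2014), 1--14.

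\bibitem{Sta95} R.~P.~Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem{Sta98} R.~P.~Stanley, \emph{Graph colorings and related symmetric functions: ideas and applications}, Discrete Math. \textbf{193} (1998), 267--286.

\bibitem{EC1} R.~P.~Stanley, \emph{Enumerative Combinatorics, Volume 1}, 2nd ed., Cambridge University Press, 2012.

\bibitem{TV1} F.~Tom and A.~Vailaya, \emph{The chromatic symmetric function of graphs glued at a single vertex}, Electron. J. Combin. \textbf{33}(2) (2026), P2.9.

\bibitem{TV2} F.~Tom and A.~Vailaya, \emph{The Tutte symmetric matrix of a graph}, arXiv:2603.27129.

\end{thebibliography}

\end{document}
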